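\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\begin{center}
{\Large A short proof of the invariance principle\\[4pt] for reversible Markov chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
Abstract
\end{center}

Peligrad and Utev proved that three properties of an additive functional of a
stationary reversible Markov chain are equivalent: the functional CLT, the
conditional CLT, and the CLT together with regular variation of the variance
with exponent $1$. We give a short, self-contained proof. The conditional CLT
comes from one application of the Cauchy--Schwarz inequality. Tightness comes
from a maximal inequality that needs no moments and is proved by centering at
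medians and reversing time. No martingale approximation or spectral theory is
used.

\section{Introduction and Result}

Kipnis and Varadhan (1986) established the functional CLT for additive
functionals of ergodic reversible Markov chains when the variance of the
partial sums is asymptotically linear. Without this restriction on the
variance, and with no assumption of irreducibility or aperiodicity, the
functional CLT was characterized by Peligrad and Utev (2016), building on
Longla et al. (2012). The purpose of this note is to give an elementary proof
of their theorem, including the part that they quote from the earlier paper.

Let $(\xi_n)_{n\in\mathbb{Z}}$ be a stationary Markov chain on a measurable
space $(S,\mathcal{A})$, with transition kernel $Q$ and marginal law $\pi$.
Given a real function $f$ with $\int f^2d\pi<\infty$ and $\int f\,d\pi=0$, put
$S_0=0$ and
\begin{equation}
X_i=f(\xi_i),\qquad S_n=X_1+\dots+X_n,\qquad \sigma_n=(\E S_n^2)^{1/2}.
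\label{defX}
\end{equation}
We write $\mathcal{P}_n=\sigma(\xi_i,\,i\le n)$, $\E_{\xi_0}$ for conditional
expectation given $\xi_0$, and $\Rightarrow$ for convergence in distribution.
Throughout, $Z$ is a standard normal variable, $W$ is a standard Brownian
motion, and $[x]$ and $\lceil x\rceil$ denote $x$ rounded down and up.

The chain is reversible if $(\xi_0,\xi_1)$ is distributed as $(\xi_1,\xi_0)$.
In this case $(\xi_1,\dots,\xi_n)$ is distributed as $(\xi_n,\dots,\xi_1)$.
Moreover, given $\xi_0$, the sequences $(\xi_i)_{i\ge1}$ and
$(\xi_{-i})_{i\ge1}$ are independent and have the same law.

We keep the standing assumption of Peligrad and Utev (2016),
\begin{equation}
\liminf_{n\to\infty}\sigma_n^2/n>0. \label{nondeg}
\end{equation}
Zhao et al. (2010) studied reversible chains for which $\sigma_n^2/n$ is slowly
varying, that is,
\begin{equation}
\sigma_{[ns]}^2/\sigma_n^2\to s\quad\text{for every }s>0. \label{var}
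\end{equation}
Their examples show that the central limit theorem
\begin{equation}
S_n/\sigma_n\Rightarrow cZ \label{CLT}
\end{equation}
can then hold with a constant $c>0$ different from $1$. The functional form of
(\ref{CLT}) is
\begin{equation}
S_{[ns]}/\sigma_n\Rightarrow cW(s)\quad\text{in }D[0,1], \label{IP}
\end{equation}
and its conditional form is\footnote{Peligrad and Utev write the limit as
$\exp(-t^2/2c^2)$. We replace $c$ by $1/c$ there, so that the constant is the
same in (\ref{CLT}), (\ref{IP}) and (\ref{cond}).}
\begin{equation}
\E_{\xi_0}\exp(itS_n/\sigma_n)\to\exp(-c^2t^2/2)\quad
\text{in probability, for every real }t. \label{cond}
\end{equation}

The existing proof that these properties are related as in Theorem \ref{main}
below has two main parts. Peligrad and Utev (2016) derive (\ref{cond}) from
(\ref{var}) and (\ref{CLT}). They reflect the chain about a fixed time, pass to
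a limit jointly with $\xi_0$ by a Skorohod representation, construct a
conditionally independent copy of the limit, and identify all its conditional
moments by induction. We keep their idea of reflection, but take limits only in
$\mathbb{R}^2$, where a single covariance computation replaces the remaining
steps.

The second part is Theorem 2 of Longla et al. (2012), which derives (\ref{IP})
from (\ref{var}) and (\ref{cond}). It rests on a triangular forward-backward
martingale decomposition. The remainders are controlled by the estimate
$\|\E_{\xi_0}S_n\|_2=o(\sigma_n)$ of Zhao et al. (2010), and the martingales by
truncated moments and uniform integrability. We replace these tools by Lemma
\ref{maxlemma}, an analogue for reversible chains of the inequality of Etemadi
(1985) for independent summands. Our argument starts from (\ref{cond}) alone,
so (\ref{var}) is obtained as a consequence.

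\begin{theorem}[Peligrad and Utev, 2016]
\label{main}
Let $(\xi_n)$ be stationary and reversible, let the sums (\ref{defX}) satisfy
(\ref{nondeg}), and let $c>0$. Each of the following statements implies the
other two.

\smallskip
(a) The functional CLT (\ref{IP}) holds.

(b) The CLT (\ref{CLT}) holds and the variance satisfies (\ref{var}).

(c) The conditional CLT (\ref{cond}) holds.
\end{theorem}

The proof gives (\ref{IP}) on every bounded time interval, so $D[0,1]$ may be
replaced by $D[0,\infty)$. Second moments are used only to check relation
(\ref{negl}) below. The theorem therefore remains true for any real measurable
$f$, with $\sigma_n$ replaced by any sequence $b_n\to\infty$ such that
$\max_{1\le k\le n}|X_k|/b_n\to0$ in probability.

\section{Proof of Theorem \ref{main}}

Put $b_n=c\sigma_n$. Changing finitely many terms if necessary, we may suppose
that all $b_n$ are positive. By (\ref{nondeg}), $b_n\to\infty$ and, for every
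$\varepsilon>0$,
\begin{equation}
\PP\Big(\max_{1\le k\le n}|X_k|>\varepsilon b_n\Big)\le
\frac{n}{\varepsilon^2b_n^2}\,\E\big(X_0^2\,I(|X_0|>\varepsilon b_n)\big)\to0.
\label{negl}
\end{equation}
By stationarity, a bounded number of summands $X_k/b_n$ never affects a limit
in distribution. We use the notation
\[
V_n=S_n/b_n,\qquad W_n(s)=S_{[ns]}/b_n,\qquad
\varphi_n(t)=\E_{\xi_0}\exp(itV_n).
\]
We also use the theorem of types (Billingsley, 1995, Theorem 14.2) in the
following form: if $U_n\Rightarrow Z$ and $a_nU_n\Rightarrow aZ$, with positive
constants $a_n$ and $a$, then $a_n\to a$.

\bigskip

\textbf{(a) implies (b).} The choice $s=1$ gives (\ref{CLT}). Let $j\le m$ tend
to infinity with $j/m\to s\in(0,1]$. Since $W$ has continuous paths,
$S_j/b_m=W_m(j/m)\Rightarrow\sqrt{s}\,Z$, and so $b_j/b_m\to\sqrt{s}$ by the
theorem of types. Relation (\ref{var}) follows by taking $(j,m)=([ns],n)$ when
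$s\le1$ and $(j,m)=(n,[ns])$ when $s>1$.

\bigskip

\textbf{(b) implies (c).} Let $\tilde V_n=(X_{-1}+\dots+X_{-n})/b_n$. Given
$\xi_0$, the variables $V_n$ and $\tilde V_n$ are independent and have the same
law. Hence, for bounded continuous real functions $u$ and $v$,
\begin{equation}
\cov\big(u(V_n),v(\tilde V_n)\big)=
\cov\big(\E_{\xi_0}u(V_n),\,\E_{\xi_0}v(V_n)\big). \label{cov}
\end{equation}
The sum $V_n+\tilde V_n+(X_0-X_{-n})/b_n$ is distributed as $S_{2n}/b_n$, so
(b) gives $V_n+\tilde V_n\Rightarrow\sqrt2\,Z$.

The pairs $(V_n,\tilde V_n)$ are tight in $\mathbb{R}^2$. Let $(V,\tilde V)$ be
any subsequential limit. Then $V$ and $\tilde V$ are $N(0,1)$, and their sum is
$N(0,2)$. Applying the Cauchy--Schwarz inequality to the right side of
(\ref{cov}) and passing to the limit, we obtain
\[
\cov\big(u(V),v(\tilde V)\big)^2\le
\cov\big(u(V),u(\tilde V)\big)\,\cov\big(v(V),v(\tilde V)\big).
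\]
This inequality extends to $u(x)=e^{\alpha x}$ and $v(x)=e^{\beta x}$, with
$\alpha,\beta$ real, because the truncations $\min(u,L)$ and $\min(v,L)$
converge in $\mathbb{L}^2$ of the normal law as $L\to\infty$. For this choice
the first factor on the right is
\[
\E e^{\alpha(V+\tilde V)}-\E e^{\alpha V}\,\E e^{\alpha\tilde V}
=e^{\alpha^2}-e^{\alpha^2}=0.
\]
Thus $\E e^{\alpha V+\beta\tilde V}=e^{(\alpha^2+\beta^2)/2}$ for all $\alpha$
and $\beta$, which means that $V$ and $\tilde V$ are independent. As this holds
for every subsequential limit,
\[
\E|\varphi_n(t)-\E\varphi_n(t)|^2
=\E e^{it(V_n-\tilde V_n)}-|\E e^{itV_n}|^2\to0.
\]
Since $\E\varphi_n(t)\to e^{-t^2/2}$, this proves (c).

\bigskip

For the last implication we need a maximal inequality. Centering at medians
goes back to L\'evy's inequality; see Lo\`eve (1978) for conditional medians.
Cancelling a function of the current state by time reversal is the idea of
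Lyons and Zheng (1988), also used by Longla et al. (2012). The latter authors,
following Wu and Woodroofe (2004), work essentially with the mean of the
measure $\mu_y$ defined below. We take its median, and then there is no
remainder to estimate.

\begin{lemma}
\label{maxlemma}
Let $(\xi_n)$ be stationary and reversible, and let $f$ be any real measurable
function. For all $n\ge1$ and $x>0$,
\[
\PP\Big(\max_{1\le k\le n}|S_k|>2x\Big)\le
9\max_{1\le j\le 2n}\PP(|S_j|>x)+\PP\Big(\max_{1\le k\le n}|X_k|>x\Big).
\]
\end{lemma}

\textbf{Proof of Lemma \ref{maxlemma}.} Put
$p=\max_{1\le j\le2n}\PP(|S_j|>x)$ and define
\[
Y=\frac1n\sum_{j=1}^{2n}I(|S_j|>x),\qquad
\mu_y=\frac1n\sum_{j=1}^{n}\PP(S_j\in\cdot\mid\xi_0=y)\quad(y\in S),
\]
where the conditional laws are those given by $Q$. Let $g(y)$ be the smallest
median of $\mu_y$. The function $g$ is measurable, since $g(y)\le z$ if and
only if $\mu_y(-\infty,z]\ge1/2$.

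Let $1\le k\le n$. Keeping in $Y$ only the terms with $k<j\le k+n$, we get from
the Markov property
\[
\E(Y\mid\mathcal{P}_k)\ge\mu_{\xi_k}\{z:|S_k+z|>x\}\quad\text{a.s.}
\]
If $|S_k+g(\xi_k)|>x$, the set on the right contains a closed half-line with
endpoint $g(\xi_k)$, and so has measure at least $1/2$. By Doob's maximal
inequality,
\[
\PP\Big(\max_{1\le k\le n}|S_k+g(\xi_k)|>x\Big)\le
\PP\Big(\max_{1\le k\le n}\E(Y\mid\mathcal{P}_k)\ge\frac12\Big)\le2\,\E Y\le4p.
\]
The event on the left depends only on $(\xi_1,\dots,\xi_n)$. Reversing this
vector gives
\[
\PP\Big(\max_{1\le k\le n}|S_n-S_{k-1}+g(\xi_k)|>x\Big)\le4p.
\]
The lemma follows from these two bounds, from $\PP(|S_n|>x)\le p$, and from the
identity
\[
2S_k=\big(S_k+g(\xi_k)\big)-\big(S_n-S_{k-1}+g(\xi_k)\big)+S_n+X_k.
\qquad\diamond
\]

\bigskip

\textbf{(c) implies (a).} By bounded convergence, $\varphi_n(t)\to e^{-t^2/2}$
in $\mathbb{L}^1$. In particular $V_n\Rightarrow Z$.

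\medskip

\textbf{Step 1.} We identify the finite dimensional distributions at rational
times. As in Longla et al. (2012), we condition on the past of the last
increment. Fix an integer $r\ge1$, and put $m=\lceil n/r\rceil$ and
$\Delta_\ell=(S_{\ell m}-S_{(\ell-1)m})/b_m$. For real $t_1,\dots,t_d$,
conditioning on $\mathcal{P}_{(d-1)m}$ gives
\[
\Big|\E\prod_{\ell=1}^{d}e^{it_\ell\Delta_\ell}
-e^{-t_d^2/2}\,\E\prod_{\ell=1}^{d-1}e^{it_\ell\Delta_\ell}\Big|
\le\E|\varphi_m(t_d)-e^{-t_d^2/2}|\to0.
\]
By induction on $d$, the vector $(\Delta_1,\dots,\Delta_d)$ converges in
distribution to a vector of independent standard normal variables. Since
$0\le rm-n<r$, it follows that $S_n/b_m\Rightarrow\sqrt r\,Z$. The theorem of
types yields
\begin{equation}
b_n/b_{\lceil n/r\rceil}\to\sqrt r. \label{ratio}
\end{equation}
As $0\le\ell m-[n\ell/r]\le\ell$, we conclude that
$(W_n(\ell/r))_{\ell\le d}\Rightarrow(W(\ell/r))_{\ell\le d}$ for all $d$ and
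$r$.

\medskip

\textbf{Step 2.} The constant $K=\sup\{b_j/b_n:1\le j\le n\}$ is finite.
Otherwise $b_j/b_n\to\infty$ along a sequence of pairs $j\le n$. Since
$\inf_k b_k>0$, both indices tend to infinity along this sequence, and
$S_n/b_j=(b_n/b_j)V_n\to0$ in probability. This is impossible, because
conditioning on $\mathcal{P}_{n-j}$ gives
\[
|\E\exp(iS_n/b_j)|\le\E|\varphi_j(1)|\to e^{-1/2}<1.
\]

\medskip

\textbf{Step 3.} It remains to prove tightness. Fix $\varepsilon>0$ and
integers $T,r\ge1$, and again put $m=\lceil n/r\rceil$. Two applications of
(\ref{ratio}) give $b_{2m}/b_n\to\sqrt{2/r}$. By Step 2, for large $n$ and all
$1\le j\le2m$ we have $b_j\le2Kb_n/\sqrt r$, and hence
\[
\PP(|S_j|>\varepsilon b_n)\le\PP\big(|V_j|>\varepsilon\sqrt r/(2K)\big).
\]
We use this bound for $j>J$. For each of the finitely many $j\le J$, the left
side tends to $0$ as $n\to\infty$. Letting $J\to\infty$, we obtain
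\begin{equation}
\limsup_{n\to\infty}\max_{1\le j\le2m}\PP(|S_j|>\varepsilon b_n)\le
\PP\big(|Z|>\varepsilon\sqrt r/(2K)\big). \label{tail}
\end{equation}

Let $w_n(\delta)$ be the supremum of $|W_n(s)-W_n(s')|$ over $s,s'\in[0,T]$
with $|s-s'|\le\delta$. When $\delta=1/r$, the indices $[ns]$ and $[ns']$
differ by at most $m$. They therefore lie in the same block or in adjacent
blocks $[\ell m,(\ell+1)m]$, $0\le\ell<rT$, so that
\[
w_n(1/r)\le\frac{3}{b_n}\max_{0\le\ell<rT}\ \max_{1\le k\le m}
|S_{\ell m+k}-S_{\ell m}|.
\]
By stationarity, Lemma \ref{maxlemma}, (\ref{negl}) and (\ref{tail}),
\begin{align*}
\limsup_{n\to\infty}\PP\big(w_n(1/r)>6\varepsilon\big)
&\le rT\limsup_{n\to\infty}\PP\Big(\max_{1\le k\le m}|S_k|>2\varepsilon b_n\Big)\\
&\le9rT\,\PP\big(|Z|>\varepsilon\sqrt r/(2K)\big).
\end{align*}
The last expression tends to $0$ as $r\to\infty$. Thus $W_n(0)=0$ and
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\PP(w_n(\delta)>\varepsilon)=0
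\quad\text{for every }\varepsilon>0.
\]
These two conditions imply that $(W_n)$ is tight in $D[0,T]$ and that every
subsequential limit has continuous paths (Billingsley, 1968, Theorem 15.5). By
Step 1, every such limit is distributed as $W$. This proves (a), and with it
the theorem. $\ \ \diamond$

\begin{thebibliography}{99}

\bibitem{B68} Billingsley, P. (1968). \textit{Convergence of Probability
Measures}. Wiley, New York.

\bibitem{B95} Billingsley, P. (1995). \textit{Probability and Measure}, 3rd
edn. Wiley, New York.

\bibitem{E} Etemadi, N. (1985). On some classical results in probability
theory. \textit{Sankhy\=a Ser. A} \textbf{47}, 215--221.

\bibitem{KV} Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem
for additive functionals of reversible Markov processes and applications to
simple exclusions. \textit{Comm. Math. Phys.} \textbf{104}, 1--19.

\bibitem{L} Lo\`eve, M. (1978). \textit{Probability Theory II}, 4th edn.
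Springer, New York.

\bibitem{LPP} Longla, M., Peligrad, C. and Peligrad, M. (2012). On the
functional central limit theorem for reversible Markov chains with nonlinear
growth of the variance. \textit{J. Appl. Probab.} \textbf{49}, 1091--1105.
arXiv:1112.2751.

\bibitem{LZ} Lyons, T. J. and Zheng, W. (1988). A crossing estimate for the
canonical process on a Dirichlet space and a tightness result.
\textit{Ast\'erisque} \textbf{157--158}, 249--271.

\bibitem{PU} Peligrad, M. and Utev, S. (2016). On the invariance principle for
reversible Markov chains. \textit{J. Appl. Probab.} \textbf{53}, 593--599.
arXiv:2207.13758.

\bibitem{WW} Wu, W. B. and Woodroofe, M. (2004). Martingale approximations for
sums of stationary processes. \textit{Ann. Probab.} \textbf{32}, 1674--1690.

\bibitem{ZWV} Zhao, O., Woodroofe, M. and Voln\'y, D. (2010). A central limit
theorem for reversible processes with nonlinear growth of variance.
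\textit{J. Appl. Probab.} \textbf{47}, 1195--1202. arXiv:1005.4124.

\end{thebibliography}

\end{document}
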